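\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{The parity of the partition function in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition function $p(n)$ is expected to take both parities on every interval $[y,(1+\varepsilon)y]$ with $y$ large. The known counts of even and odd values are too small to detect such intervals. We prove that every range $[X,A\varepsilon^{-2}X]$ with $X\ge A\varepsilon^{-5/2}$ contains $\gg\varepsilon^{-1/2}$ disjoint intervals of this shape on which both parities occur, where $A$ is absolute. On these intervals $p(n)$ modulo $2$ even has linear complexity $\gg\varepsilon^{5/2}X$. The proof combines Hankel determinants of Hecke translates with a zero estimate that is uniform in a tower of function fields. The statement for every interval remains open.
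\end{abstract}
\maketitle

\section{Introduction}
Let $p(n)$ count the ways of writing $n$ as an unordered sum of positive integers, so that
\[
\sum_{n\ge0}p(n)q^n=\prod_{n\ge1}\frac1{1-q^n}.
\]
Parkin and Shanks \cite{PS} conjectured that $p(n)$ is odd half of the time. Kolberg \cite{Ko} showed that both parities occur infinitely often, and the same is now known in every arithmetic progression \cite{Ra} and in certain quadratic progressions \cite{OS}. For many years the lower bounds for the number of even or odd values up to $X$ stayed near $X^{1/2}$ \cite{NRS,BN,BGS}. Wang \cite{Wa} recently raised the exponent to $3/4$, and the exponent $4/5$ is reached for multipartition functions in \cite{MP}.

These results count the values of each parity but say little about where they lie. The Parkin--Shanks conjecture implies that, for fixed $\varepsilon>0$ and all large $y$, both parities occur on $[y,(1+\varepsilon)y]$. We fall short of proving this. What we prove is a power lower bound for the number of such intervals, valid in every sufficiently high range.

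\subsection{Short intervals}
The \emph{linear complexity} of a finite sequence over $\F$ is the least order of a homogeneous linear recurrence with constant coefficients that generates it. Write $L_\varepsilon(y)$ for the linear complexity of
\[
\bigl(p(n)\bmod 2\bigr)_{y\le n\le(1+\varepsilon)y}.
\]
A sequence of period $t$ has linear complexity at most $t$. In particular, both parities occur on the interval as soon as $L_\varepsilon(y)>1$.

In the following statements, $A$ and $c$ denote positive absolute constants, which are effectively computable.

\begin{theorem}\label{main}
Let $0<\varepsilon\le1$ and $X\ge A\varepsilon^{-5/2}$. There are at least $c\,\varepsilon^{-1/2}$ pairwise disjoint intervals $[y,(1+\varepsilon)y]$ contained in $[X,A\varepsilon^{-2}X]$ for which
\[
L_\varepsilon(y)>\max\bigl(1,\;c\,\varepsilon^{5/2}X\bigr).
\]
On each of them, $p(n)$ takes both even and odd values.
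\end{theorem}

\begin{remarks}
(1) The range has room for about $\varepsilon^{-1}\log(2/\varepsilon)$ disjoint intervals. One change of parity in every interval of bounded ratio would account for only about $\log(2/\varepsilon)$ of them.

(2) We may keep $\varepsilon$ fixed as $X\to\infty$. In that case the linear complexity is a positive proportion of the length of the interval.
\end{remarks}

The theorem can also be phrased in terms of logarithmic measure.

\begin{corollary}\label{cor}
Let $0<\varepsilon\le1$ and $X\ge A\varepsilon^{-5/2}$. Let $\mathcal E$ be the set of $x\in[X/2,A\varepsilon^{-2}X]$ such that $p(n)$ takes both parities on $[x,(1+\varepsilon)x]$. Then
\[
\int_{\mathcal E}\frac{dx}{x}\ge c\sqrt\varepsilon .
\]
\end{corollary}

\subsection{Dilates of a given interval}
Theorem \ref{main} comes from averaging a statement that holds at every starting point.

\begin{theorem}\label{dilates}
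Let $0<\varepsilon\le1$, let $N$ be the least power of $2$ with $N^2\ge2^{12}/\varepsilon$, and put $Y=80N^2$. Suppose that $d\equiv1\pmod{24}$ and $d\ge4Y^2N^3$. Then at least $N/16$ positive integers $s<Y$ have a factorization $s=ef$ into positive integers such that
\[
L_\varepsilon\Bigl(\frac{fd}{24e}\Bigr)>\frac{d}{4Y^2N^3}.
\]
\end{theorem}

\subsection{Examples}
\begin{example}
Fix $\theta<1$. Consider the sequence that is $1$ on the intervals $[2^k,2^k+2^{\theta k}]$ and $0$ elsewhere. It takes each value $\gg X^\theta$ times up to $X$. For fixed $\varepsilon$ and large $X$, however, it is nonconstant on only $O(\log(2/\varepsilon))$ disjoint intervals of the kind in Theorem \ref{main}. Thus no counting bound with exponent below $1$ implies the theorem.
\end{example}

\begin{example}
We will repeatedly split a series according to residue classes and multiply the pieces. The simplest case, which follows from \eqref{pair} below, is
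\[
\Bigl(\sum_{n\ge0}p(2n)q^{48n-1}\Bigr)\Bigl(\sum_{n\ge0}p(2n+1)q^{48n+23}\Bigr)\equiv q^{22}\prod_{n\ge1}(1-q^{24n})^{22}\pmod2 .
\]
Such an identity controls the sum of the orders of vanishing of the pieces.
\end{example}

\subsection{Outline}
In Section \ref{S2} we place the pieces of the Hecke translates of the generating function in an explicit function field. The Hecke translates are used in \cite{Wa}. The theta series of \S\ref{theta}, product identities for them, and a cubic bound for the sum of the orders of the pieces of a single series appear in \cite{MP}, which is the work closest to ours. We prove the versions that we need.

The cubic bound is useful only when the pole of the series has order $O(N^3)$. To handle poles of arbitrarily large order, we form Hankel determinants of many translates, in which the poles contribute a matrix of rank one. This device goes back to Pisot \cite{Pi}; see \cite{BD} for power series. The main difficulty is to show that the determinants do not vanish. We prove a zero estimate for this purpose in Section \ref{S3} and apply it in Section \ref{S4}. The theorems are proved in Section \ref{S5}.

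\section{Generating functions modulo $2$}\label{S2}
\subsection{Basic definitions}
All series now lie in $\F((q))$, and $\ord$ is the order in $q$. Put
\[
C:=q\prod_{n\ge1}(1-q^{24n}),\qquad C^{-1}=\sum_m a(m)q^m .
\]
Thus $a(24n-1)=p(n)\bmod2$ for $n\ge0$, and $a(m)=0$ for all other $m$. Jacobi's identity gives
\[
T:=C^3=\sum_{n>0\text{ odd}}q^{3n^2}.
\]

\begin{lemma}\label{hecke}
If $d\ge1$ is prime to $6$, then
\begin{equation}\label{Pd}
P_d:=q^{-d}+\sum_{s\ge1}\Bigl(\sum_{e\mid(d,s)}a(ds/e^2)\Bigr)q^s
\end{equation}
belongs to $\F[C^{-1}]$. Its exponents are congruent to $-d$ modulo $24$.
\end{lemma}

\begin{proof}
The function $h(z)=j(3z)^{1/3}=E_4(3z)/\eta(3z)^8$ is the McKay--Thompson series of class $3C$. Its replication formula \cite{CN,Bo} says that, for $3\nmid d$,
\[
\sum_{ef=d}\ \sum_{0\le b<f}h\Bigl(\frac{ez+b}{f}\Bigr)\in\Z[h].
\]
(A direct proof for prime $d$ is in \cite{Wa}.) We have $h\equiv C^{-1}\pmod2$, and every $f$ is odd, so the sum reduces to \eqref{Pd}. The last assertion holds because $d^2\equiv e^2\equiv1\pmod{24}$.
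\end{proof}

Fix a power of two $N\ge8$. For $g=\sum b(n)q^n$ and $r\in\Z/N\Z$, define the \emph{section}
\[
g_r:=\sum_{n\equiv r\ (N)}b(n)q^n .
\]
We have $(gg')_r=\sum_{r'+r''=r}g_{r'}g'_{r''}$. Since an $N$th power is a series in $q^N$, we also have $(g^Ng')_r=g^Ng'_r$.

\subsection{Theta series}\label{theta}
For $b\in\Z$ and $m$ a power of $2$, let
\[
\theta_{b,m}:=\sum_{n\in\Z,\ n\equiv b\ (m)}q^{3n^2}.
\]
Directly from the definition,
\begin{equation}\label{easy}
\theta_{-b,m}=\theta_{b,m},\qquad\theta_{2b,2m}=\theta_{b,m}^4,\qquad\theta_{b,m}=\theta_{b,2m}+\theta_{b+m,2m}.
\end{equation}
For $m\le4$, the series $\theta_{b,m}$ equals $1$ if $m\mid b$, equals $T$ if $m=4$ and $b$ is odd, and is $0$ otherwise. For $m\ge4$ and $b$ odd it is nonzero and determines $\pm b$ modulo $m$. If $b$ is odd, then $n^2\equiv b^2\pmod N$ if and only if $n\equiv\pm b\pmod{N/2}$. Hence the nonzero sections of $T$ are
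\begin{equation}\label{Tsec}
T_{3b^2}=\theta_{b,N/2}\qquad(b\text{ odd}).
\end{equation}

\begin{lemma}
For $m\ge4$ and odd $b,b'$, we have
\begin{gather}
\theta_{b,2m}\,\theta_{b+m,2m}=\theta_{b+m/2,m}^2\,T^{m^2/2},\label{pair}\\
\theta_{b,m}\theta_{b',2m}+\theta_{b',m}\theta_{b,2m}+\theta_{b,m}\theta_{b',m}=\theta_{(b+b')/2,m}^2\,\theta_{(b-b')/2,m}^2.\label{cross}
\end{gather}
\end{lemma}

\begin{proof}
In a product of two theta series, write the summation variables as $u+v$ and $u-v$. The exponent becomes $6u^2+6v^2$.

On the left of \eqref{pair}, $u$ runs over the class $b+m/2$ modulo $m$. For each such $u$, the variable $v$ runs over one of the classes $\pm m/2$ modulo $2m$. Either class contributes $T(q^{m^2/2})=T^{m^2/2}$.

By \eqref{easy}, the left side of \eqref{cross} is $\theta_{b,2m}\theta_{b',2m}+\theta_{b+m,2m}\theta_{b'+m,2m}$. Here the conditions are exactly $u\equiv(b+b')/2$ and $v\equiv(b-b')/2\pmod m$.
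\end{proof}

Let $K\subset\F((q))$ be the field generated by $C$ and the sections of $T$, and let
\[
G:=\{w\in\Z/N\Z:\ w\equiv1\ (\mathrm{mod}\ 8)\}.
\]

\begin{lemma}\label{galois}
The extension $K/\F(C)$ is Galois of degree $N/8$. It contains all sections of every $g\in\F[C,C^{-1}]$, and its Galois group is $\{\sigma_w:w\in G\}$, where $\sigma_w(g_r)=g_{wr}$.
\end{lemma}

\begin{proof}
For $m\ge4$, let $K_m$ be generated over $\F(C)$ by all $\theta_{b,m}$. By \eqref{easy} and \eqref{Tsec}, we have $K=K_{N/2}$. We show by induction that $K_m/\F(C)$ is finite and separable, and that each of its embeddings $\sigma$ over $\F(C)$ into an algebraic closure of $\F((q))$ satisfies
\[
\sigma(\theta_{b,m})=\theta_{ub,m}\quad\text{for all }b,
\]
for some odd $u$. This is clear for $K_4=\F(C)$.

By \eqref{easy} and \eqref{pair}, $\theta_{1,2m}$ is a root of the separable polynomial
\begin{equation}\label{quad}
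Z^2+\theta_{b,m}Z+\theta_{b+m/2,m}^2T^{m^2/2}
\end{equation}
with $b=1$. By \eqref{easy} and \eqref{cross}, it generates $K_{2m}$ over $K_m$. If $\sigma$ acts on $K_m$ through $u$, then it sends $\theta_{1,2m}$ to a root of \eqref{quad} with $b=u$. After replacing $u$ by $u+m$ if necessary, this root is $\theta_{u,2m}$. Now apply $\sigma$ to \eqref{cross} for the pair $(1,b')$, and compare with \eqref{cross} for $(u,ub')$. This gives $\sigma(\theta_{b',2m})=\theta_{ub',2m}$ for odd $b'$. Even indices follow from \eqref{easy}.

So $K_m/\F(C)$ is Galois, and its group embeds in $(\Z/m\Z)^\times/\{\pm1\}$. For $m\ge8$, the latter group is generated by any $u\equiv\pm3\pmod 8$. To prove surjectivity it therefore suffices to check that $\theta_{1,8}\notin\F(C)$. The series $\theta_{1,8}$ and $\theta_{3,8}$ have sum $C^3$ and product $C^{30}$. If they lay in $\F(C)$, they would be polynomials in $C$, hence powers of $C$. Two powers of $C$ cannot have sum $C^3$.

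The map $u\mapsto u^2$ identifies $(\Z/\frac N2\Z)^\times/\{\pm1\}$ with $G$, and \eqref{Tsec} gives $\sigma_w(T_r)=T_{wr}$. The assertions about sections pass to products, and so to the powers of $T$. Finally, every integer has the form $3j+Nl$ with $0\le j<N$, and
\begin{equation}\label{split}
(C^{3j+Nl})_r=C^{Nl}(T^j)_r .\qedhere
\end{equation}
\end{proof}

\subsection{Heights}
Let $E$ be a function field in one variable over $\F$. For a nonzero vector $\alpha=(\alpha_i)$ over $E$, put
\[
H_E(\alpha):=-\sum_v\deg(v)\min_iv(\alpha_i),
\]
where $v$ runs over the normalized valuations of $E$ and degrees are taken over $\F$. The height of a polynomial is that of its coefficient vector. The height of an element $\gamma$ is that of $(1,\gamma)$, which equals $[E:\F(\gamma)]$ when $\gamma$ is nonconstant.

Heights of vectors are nonnegative and invariant under scaling and under field isomorphisms. They satisfy $H_{E'}=[E':E]H_E$ for finite extensions. By Gauss's lemma they are additive on products of polynomials. We write $H=H_K$.

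Say that $\alpha\in K$ has \emph{size at most $\delta$} if $v(\alpha)\ge0$ whenever $v(C)=0$, and $v(\alpha)\ge\delta\,v(C)$ whenever $v(C)<0$. Sizes behave like degrees under sums and products.

\begin{lemma}\label{size}
The following hold.
\begin{enumerate}
\item Every section of an element of $\F[C^{-1}]$ has size at most $N^2$.
\item If the entries of a nonzero vector $\alpha$ over $K$ have size at most $\delta$, then
\[
0\le H(\alpha)\le\frac{\delta N}{8}-\sum_{w\in G}\min_i\,\ord\sigma_w(\alpha_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For odd $b$ and $4\le m\le N/2$, the series $\theta_{b,m}$ has size at most $m^2/4$. Indeed, $T$ has size at most $3$, and by \eqref{quad} the passage from $m$ to $2m$ adds at most $3m^2/4$.

Let $2^i<N$. The nonzero sections of $T^{2^i}$ are the $2^i$th powers of the sections of $T$ modulo $N/2^i$. They therefore have size at most $3\cdot2^i+N^2/2^{i+4}$. Writing $j<N$ in binary, we see that the sections of $T^j$ have size at most $3N+N^2/8\le N^2$. For a nonpositive power of $C$ we have $l\le0$ in \eqref{split}, and the claim follows.

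(2) The valuation $\ord$ has degree one on $K$, and $\ord C=1$. By Lemma \ref{galois}, the zeros of $C$ are then exactly the $N/8$ distinct valuations $\ord\circ\sigma_w$, each of degree one. The poles of $C$ contribute at most $\delta H(C)=\delta N/8$ to $H(\alpha)$. The remaining valuations contribute at most $0$.
\end{proof}

\section{A zero estimate}\label{S3}
For a nonzero polynomial $Q\in\F((q))[Z]$, let $\ord Q$ be the least order of its coefficients. Fix an integer $W\ge1$ and put
\[
\mu(Q):=\ord Q(q^W)-\ord Q\ \ge0.
\]
This quantity is additive on products. In the next estimate, it is essential that the coefficient of the height depends on neither $N$ nor $W$.

\begin{proposition}\label{zero}
If $Q\in K[Z]$ is nonzero of degree at most $k$, then
\[
\mu(Q)\le Wk+48\,k\,H(Q).
\]
\end{proposition}

We use the resultant argument familiar from Mahler's method \cite{Ni}. As in \cite{BDGP}, a modular equation serves as the functional equation.

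Let $V$ be the substitution $q\mapsto q^3$, and set $C':=V(C)$. The classical modular polynomial of level $3$ satisfies
\[
\Phi_3(Z_1,Z_2)\equiv Z_1^4+Z_2^4+Z_1^3Z_2^3\pmod2,
\]
and $j(3z)\equiv T^{-1}\pmod 2$. Hence
\begin{equation}\label{modeq}
C^{12}+C^3C'^3+C'^{12}=0.
\end{equation}
Any root $C''$ of this equation for $C'$ has the same pole divisor as $C$, in any function field containing both. To see this, note that each is integral over the polynomial ring in the other. At a common pole, the middle term has larger valuation than one of the outer terms, so the outer terms have equal valuations.

\begin{lemma}\label{V}
Let $E:=K(C')$ and $\nu:=[E:K]$. Then $E/K$ is separable, $\nu\le12$, $V(K)\subset E$, and $[E:V(K)]=\nu$.
\end{lemma}

\begin{proof}
Equation \eqref{modeq} is separable in $C'$, which gives the first two assertions. It also gives $\F(C,C')=\F(C,C'^N)$. We may therefore write
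\[
V(T)=C'^3=\sum_{i<N}g_i^NC^i\qquad\text{with }g_i\in\F(C,C').
\]
Then $V(T_r)=V(T)_{3r}=\sum g_i^N(C^i)_{3r}$ lies in $E$, and so $V(K)\subset E$. Finally, $[E:\F(C')]=[E:\F(C)]$ because the pole divisors agree, while $[V(K):\F(C')]=[K:\F(C)]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
By additivity we may assume that $Q$ is monic and irreducible of degree $k\ge1$. Let $Q^V$ be obtained by applying $V$ to its coefficients, and put
\[
R(Z):=\mathrm N_{E/K}\bigl(Q^V(Z^3)\bigr)\in K[Z].
\]
Then $\deg R=3\nu k$ and $H(R)=H_E(Q^V)=\nu H(Q)$. Moreover, $Q^V(Z^3)$ divides $R$ in $\F((q))[Z]$, and $Q^V(q^{3W})=V(Q(q^W))$. Thus $\mu(R)\ge3\mu(Q)$.

Suppose first that $Q\nmid R$. Scale $Q$ and $R$ by powers of $C$ so that $\ord Q=\ord R=0$. Their resultant is a combination of $Q$ and $R$ with coefficients in $\F[[q]][Z]$. Setting $Z=q^W$ gives $\ord\Res(Q,R)\ge\mu(Q)$. We bound the resultant at all other valuations using the Sylvester determinant. The product formula then yields
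\[
\ord\Res(Q,R)\le(\deg R)H(Q)+kH(R)=4\nu kH(Q)\le48kH(Q).
\]

Suppose now that $Q\mid R$, and let $\gamma$ be a root of $Q$ in $\overline K$. For some $K$-embedding $\tau$ of $E$, the element $\gamma^3$ is a root of $Q^{\tau V}$. Since $Q$ is irreducible, $\tau V$ extends to an embedding $\iota$ of $K(\gamma)$ with $\iota(\gamma)=\gamma^3$.

Let $E'$ be a function field containing $K(\gamma)$ and its image. For all $\alpha\in K(\gamma)$,
\[
H_{E'}(\iota\alpha)=\lambda H_{E'}(\alpha),\qquad\text{where }\lambda=\frac{[E':\iota K(\gamma)]}{[E':K(\gamma)]}.
\]
The element $\iota C=\tau C'$ has the same poles as $C$, so $\lambda=1$. Taking $\alpha=\gamma$ gives $3H_{E'}(\gamma)=H_{E'}(\gamma)$, and hence $\gamma$ is algebraic over $\F$. The constant field of $K$ is $\F$, so $Q\in\F[Z]$ and $\mu(Q)\le Wk$.
\end{proof}

\section{Hankel determinants}\label{S4}
In this section $N\ge64$, and $d\ge N^3$ is congruent to $1$ modulo $24$. Put
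\[
W:=3N,\qquad\rho:=\lceil d/N^3\rceil,\qquad d_i:=d+Wi\quad(0\le i\le151\rho).
\]
Then $d\le\rho N^3\le2d$, each $d_i$ is congruent to $1$ modulo $24$, and
\begin{equation}\label{length}
d\le d_i\le(1+906N^{-2})\,d\le2d .
\end{equation}
Let $\varphi_i:=(P_{d_i})_{-d}\in K$ be the section that contains the pole. By Lemmas \ref{hecke} and \ref{size}, it has size at most $N^2$. Since $d_i\equiv d\pmod N$, Lemma \ref{galois} gives
\begin{equation}\label{polar}
\sigma_w(\varphi_i)=(P_{d_i})_{-wd}\in
\begin{cases}q^{-d_i}+\F[[q]]&\text{if }w=1,\\ \F[[q]]&\text{if }w\ne1.\end{cases}
\end{equation}

We record an elementary fact about determinants. The determinant of a sum of matrices is a sum of products of complementary minors of the summands, and a minor vanishes if its order exceeds the rank of its matrix.

The matrix $(q^{-d_{i+j}})$ has rank one. Therefore every minor $\Delta$ of $(\varphi_{i+j})$, whatever its order, satisfies
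\begin{equation}\label{minors}
\ord\Delta\ge-2d,\qquad\ord\sigma_w(\Delta)\ge0\quad(w\ne1).
\end{equation}

\begin{proposition}\label{rank}
The matrix $(\varphi_{i+j})$ with $0\le i<\rho$ and $0\le j\le150\rho$ has rank $\rho$.
\end{proposition}

\begin{proof}
Write $n=150\rho$, and denote the rows by $\Phi_0,\dots,\Phi_{\rho-1}$. Suppose that they are dependent over $K$. Let $k$ be minimal such that $\Phi_k$ lies in the span $S$ of $\Phi_0,\dots,\Phi_{k-1}$. Then $1\le k<\rho$, and there is a monic polynomial $Q=\sum Q_lZ^l\in K[Z]$ of degree $k$ with
\begin{equation}\label{rec}
\sum_{l=0}^kQ_l\varphi_{l+j}=0\qquad(0\le j\le n).
\end{equation}

We first show that $Q$ has small height. The Pl\"ucker coordinates of $S$ are $k\times k$ minors of our matrix, so they have size at most $kN^2$. By Lemma \ref{size}(2) and \eqref{minors}, the Pl\"ucker vector has height at most $\rho N^3/8+2d\le3d$.

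By \eqref{rec} and a dimension count, the annihilator of $S$ in $K^{n+1}$ has as a basis the coefficient vectors of $Z^jQ$ for $0\le j\le n-k$. Its Pl\"ucker vector has height $(n+1-k)H(Q)$. Indeed, scale $Q$ at any given valuation so that it is integral with nonzero reduction. The reductions of the $Z^jQ$ are then still independent.

A subspace and its annihilator have the same Pl\"ucker coordinates, up to order and a common factor. Consequently
\[
kH(Q)\le\frac{3dk}{n+1-k}\le\frac{3d}{149}.
\]

Now let $Q^*(Z)=Z^kQ(1/Z)$, which has the same coefficients as $Q$. Take $j=0$ in \eqref{rec} and use \eqref{polar}. We find that $q^{-d-Wk}Q^*(q^W)$ has order at least $\ord Q^*$. In other words, $\mu(Q^*)\ge d+Wk$. Proposition \ref{zero} now gives
\[
d\le48\,kH(Q)\le\tfrac{144}{149}\,d,
\]
which is absurd.
\end{proof}

\section{Proofs of the main results}\label{S5}
\begin{proof}[Proof of Theorem \ref{dilates}]
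We keep the notation of Section \ref{S4}, and set $t:=d/(4Y^2N^3)\ge1$. Call a positive integer $s<Y$ \emph{tame} if $L_\varepsilon(fd/24e)\le t$ for every factorization $s=ef$. We must show that at least $N/16$ of the integers $s<Y$ are not tame.

Let $B_i(s)$ be the coefficient of $q^s$ in $P_{d_i}$. We claim that
\begin{equation}\label{lowrank}
\operatorname{rank}\bigl(B_{i+j}(s)\bigr)_{i,j}\le t\sum_{e\mid s}e\qquad\text{if $s$ is tame.}
\end{equation}
We may assume that $s\equiv23\pmod{24}$, since the matrix vanishes otherwise.

Fix a factorization $s=ef$, and put $y=fd/24e$. The integer $e$ is prime to $W$, so $e\mid d_i$ exactly when $i=i_0+el$ for a certain $i_0\in[0,e)$ and some $l\ge0$. For these $i$, the contribution of $e$ to $B_i(s)$ in \eqref{Pd} is the parity of $p(n_l)$, where
\[
n_l=\frac{fd_i/e+1}{24}=n_0+\frac{Wf}{24}\,l .
\]
By \eqref{length}, we have $y\le n_l\le(1+\varepsilon/4)y+1/24$. Since $y\ge d/(24Y)\ge N^2\ge1/\varepsilon$, every $n_l$ lies in $[y,(1+\varepsilon)y]$.

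On this interval, $p(n)$ modulo $2$ agrees with an infinite recurrent sequence whose translates span a space of dimension at most $t$. So in the matrix contributed by $e$, the rows with $i$ in a fixed class modulo $e$ span a space of dimension at most $t$. That matrix has rank at most $et$, and summing over $e$ proves \eqref{lowrank}.

Next, Proposition \ref{rank} provides a nonzero $\rho\times\rho$ minor $\Delta$ of $(\varphi_{i+j})$. It has size at most $\rho N^2$. Lemma \ref{size}(2), applied to the vector with the single entry $\Delta$, gives
\begin{equation}\label{upper}
\sum_{w\in G}\ord\sigma_w(\Delta)\le\frac{\rho N^3}{8}.
\end{equation}

For $w\in G$, let $s_w$ be the least positive integer $s<Y$ with $s\equiv-wd\pmod N$ that is not tame. Put $s_w=Y$ if there is no such integer. By \eqref{polar}, the matrix whose determinant is $\sigma_w(\Delta)$ is the sum of the following three matrices.
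\begin{enumerate}
\item The polar part. It is zero unless $w=1$, and then it has rank one and entries of order at least $-2d$.
\item The terms with exponents $0<s<s_w$. All of these $s$ are tame. The entries lie in $\F[q]$, and by \eqref{lowrank} the rank is at most
\[
t\sum_{s<Y}\sum_{e\mid s}e\le tY^2\le\rho/4 .
\]
\item The remaining terms, whose entries have order at least $s_w$.
\end{enumerate}
Every nonzero term in the expansion of the determinant uses a minor of the third matrix with at least $\rho-1-\rho/4\ge\rho/2$ rows. Hence
\[
\sum_{w\in G}\ord\sigma_w(\Delta)\ge-2d+\frac\rho2\sum_{w\in G}s_w .
\]
Comparing with \eqref{upper} and using $d\le\rho N^3$, we obtain
\[
\sum_{w\in G}s_w\le\frac{N^3}4+\frac{4d}\rho\le5N^3 .
\]
At most $5N^3/Y=N/16$ of the $N/8$ numbers $s_w$ can equal $Y$. The others are not tame, and they are distinct because they lie in different classes modulo $N$.
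\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N$ and $Y$ as in Theorem \ref{dilates}, so that $N\asymp\varepsilon^{-1/2}$ and $Y\asymp\varepsilon^{-1}$. Put $D=24XY$. If $A$ is large enough, then $D\ge4Y^2N^3$. Set
\[
t_0:=\frac{D}{4Y^2N^3}\ge1,\qquad\text{so that }t_0\gg\varepsilon^{5/2}X .
\]
Let $\mathcal T$ be the set of triples $(d,e,f)$ of positive integers with
\[
d\in[D,2D],\qquad d\equiv1\ (\mathrm{mod}\ 24),\qquad ef<Y,\qquad L_\varepsilon(fd/24e)>t_0 .
\]
Theorem \ref{dilates} gives $|\mathcal T|\gg DN$. The points $fd/24e$ attached to these triples lie in $[X,2Y^2X]$.

Let $y_1$ be the least of these points, and inductively let $y_{i+1}$ be the least one exceeding $(1+\varepsilon)y_i$. This produces disjoint intervals $[y_i,(1+\varepsilon)y_i]$, for $1\le i\le k$, which contain all the points. They satisfy $L_\varepsilon(y_i)>t_0$, and they lie in $[X,A\varepsilon^{-2}X]$ if $A$ is large enough. It remains to bound $k$ from below.

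Suppose that $fd/24e\in[y_i,(1+\varepsilon)y_i]$. Then $\lambda\le f/e\le4\lambda$, where $\lambda=12y_i/D$. Together with $ef<Y$, this gives $e\le\sqrt{Y/\lambda}$ and $f\le\sqrt{4\lambda Y}$. So there are at most $2Y$ possible pairs $(e,f)$. For each pair, $d$ lies in an interval of length at most $2\varepsilon D$, which contains at most $3\varepsilon D$ integers. Therefore
\[
DN\ll|\mathcal T|\le6k\,\varepsilon YD\ll kD,
\]
and $k\gg N\gg\varepsilon^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{main} with $\varepsilon/3$ in place of $\varepsilon$, and let $[y_i,(1+\varepsilon/3)y_i]$ be the resulting intervals. Since $(1+\varepsilon/3)^2\le1+\varepsilon$, the intervals $[y_i/(1+\varepsilon/3),y_i]$ lie in $\mathcal E$ once $A$ is enlarged. They are disjoint, there are $\gg\varepsilon^{-1/2}$ of them, and each has logarithmic measure at least $\varepsilon/4$.
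\end{proof}

\end{document}
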